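\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\medskip}

\begin{document}

\title{A Banach space with a symmetric basis which is as far from cotype 2 as weak cotype 2 allows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cotype 2 constant on $n$ vectors of a Banach space of weak cotype 2 is $O(\sqrt{\log\log n})$, and we construct a space with a symmetric basis which attains this order. We also show that property lower $(H)$ characterizes weak cotype 2, whereas property $(H)$ does not imply weak type 2.
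\end{abstract}

\section*{Introduction}

The notion of weak cotype 2 goes back to Milman and Pisier \cite{MP}; the standard reference is \cite{P}. Casazza and Nielsen \cite{CN} showed that weak cotype 2 does not imply cotype 2 even in the presence of a symmetric basis. Their example is the symmetric convexified Tsirelson space $S(T^2)$. Junge \cite{J} obtained another one: he proved that the Orlicz property implies weak cotype 2, and applied this to Talagrand's symmetric space with the Orlicz property and without cotype 2 \cite{Ta2}.

Let $K_2(X,n)$ be the cotype 2 constant of $X$ computed with $n$ vectors. By \cite{CN}, $K_2(S(T^2),n)$ grows more slowly than every iterate of the logarithm. In the other direction, the general estimate for a space of weak cotype 2 is $K_2(X,n)=O(\log n)$, see \cite{MP,P}. Our main result closes this gap. Every Banach space of weak cotype 2 satisfies
$$K_2(X,n)\le C\sqrt{\log\log n},$$
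and there is such a space with a symmetric basis for which the reverse inequality holds as well. More generally, for $1\le p<2$ the optimal order among $p$-convex spaces with an unconditional basis is $(\log\log n)^{1/p-1/2}$, and it is again attained by a symmetric space. The examples are explicit, use no recursion, and have the Orlicz property. As a consequence of the upper bound, the $n$-dimensional subspaces of any weak Hilbert space are at distance $O(\log\log n)$ from $\ell_2^n$. This improves Pisier's logarithmic bound \cite{P}.

We also answer the two questions left open in \cite[Section 1]{CN}, namely whether property lower $(H)$ implies weak cotype 2 and whether property upper $(H)$ implies weak type 2. The first answer is yes. This strengthens Junge's theorem, since only unconditional sequences have to be tested. The second answer is no: there is a space with property $(H)$ which is not a weak Hilbert space. By a theorem of Nielsen and Tomczak-Jaegermann \cite{NT}, no such space is a Banach lattice.

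Section 1 contains the definitions and the results we quote. In Section 2 we prove the upper estimates. Sections 3 and 4 treat the two questions on property $(H)$. In Section 5, which does not depend on Sections 3 and 4, we characterize the symmetric spaces of weak cotype 2, construct the examples and prove the main theorem.

\section{Notation and Preliminaries}

Spaces are real and logarithms are to base 2. The letters $C,c$ denote positive constants which may change from line to line and depend only on the space and on $p$. We write $(g_i)$ for independent standard Gaussian variables and $(\eps_i)$ for independent random signs. Operations on scalar sequences are coordinatewise, and $x^*$ is the non-increasing rearrangement of $|x|$ when $x$ is such a sequence.

The constant $K_2(X,n)$ is the least $K$ such that
$$\Big(\sum_{i=1}^n\|x_i\|^2\Big)^{1/2}\le K\,\bE\Big\|\sum_{i=1}^ng_ix_i\Big\|\qquad (x_i\in X).$$
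The type 2 constant $K^2(X,n)$ is defined by the reverse inequality. For an operator $u$ from a finite dimensional Hilbert space into $X$ put $\ell(u)=\bE\|\sum g_iue_i\|$ and $a_k(u)=\inf\{\|u|_F\|:{\rm codim}\,F<k\}$. Then $\|u\|\le2\ell(u)$ and $\ell(uv)\le\ell(u)\|v\|$. Given $u_j:H_j\to X$, we let $[u_1,\dots,u_m]$ be the operator on the Hilbert sum of the $H_j$ which equals $u_j$ on $H_j$.

The space $X$ is of weak cotype 2 if there is a $W$ such that
\begin{equation}\label{wc}
\sqrt k\,a_k(u)\le W\ell(u)\qquad\mbox{for all $u$ and $k$.}
\end{equation}
Equivalently, all finite dimensional subspaces have uniformly Euclidean subspaces of proportional dimension \cite[Theorem 10.2]{P}. A space is of weak type 2 if and only if it is $K$-convex and its dual is of weak cotype 2 \cite[Chapter 11]{P}. A weak Hilbert space has both properties.

\begin{Def}
A sequence is $\lambda$-unconditional if changing signs in a linear combination multiplies its norm by at most $\lambda$. The space $X$ has property lower $(H)$ if for each $\lambda$ there is an $f(\lambda)$ such that $\|\sum_{i=1}^nx_i\|\ge\sqrt n/f(\lambda)$ for all normalized $\lambda$-unconditional sequences. Property upper $(H)$ is defined by $\|\sum_{i=1}^nx_i\|\le f(\lambda)\sqrt n$, and $(H)$ means both. The Orlicz property is the inequality $(\sum\|x_i\|^2)^{1/2}\le C\max_\pm\|\sum\pm x_i\|$ for all finite sequences.
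\end{Def}

Weak cotype 2 implies lower $(H)$ \cite[Proposition 10.8]{P}. Lower $(H)$ excludes uniformly isomorphic copies of $\ell_\infty^n$, so it implies finite cotype by the Maurey--Pisier theorem. We use the following standard results.

\begin{itemize}
\item[(A)] If $X$ has finite cotype and the $\theta_i$ are independent copies of a nonzero symmetric variable with all moments finite, then $\bE\|\sum\theta_ix_i\|$ and $\bE\|\sum\eps_ix_i\|$ are equivalent \cite[Lemma 4.5 and Proposition 9.14]{LeT}.
\item[(B)] If $X$ has a 1-unconditional basis, then $\|(\sum x_i^2)^{1/2}\|$ is at most a constant times $\bE\|\sum\eps_ix_i\|$, and hence times $\bE\|\sum g_ix_i\|$. The three quantities are equivalent if $X$ has finite cotype \cite[1.d.6]{LT}.
\item[(C)] The 2-summing norm $\pi_2$ of an operator of rank $d$, and the Gaussian type 2 and cotype 2 constants of a $d$-dimensional space, can be computed with $d$ vectors up to an absolute factor \cite{T}.
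\item[(D)] The variance of $\|\sum g_iue_i\|$ is at most $\|u\|^2$ (the Gaussian Poincar\'e inequality). If $f$ is convex and 1-Lipschitz on $\ell_2^N$ and $\beta$ has independent coordinates in $[-T,T]$, then $\bP(|f(\beta)-\bE f(\beta)|>T\tau)\le Ce^{-c\tau^2}$ with absolute constants \cite{Ta3}.
\item[(E)] Suppose that $\ell(u)\ge c\sqrt N$ for all $u:\ell_2^N\to X$ with $\|u\|\le1$ and $\min_i\|ue_i\|\ge1/2$. Then $X$ is of weak cotype 2. Indeed, by the Dvoretzky--Rogers lemma every $2N$-dimensional subspace contains the range of such a $u$, and by \cite{FLM} this range has a 2-Euclidean subspace of dimension at least $c\ell(u)^2$.
\end{itemize}

\section{Upper Estimates for the Cotype 2 Constants}

Throughout this section $X$ satisfies (\ref{wc}). The classical proof of the bound $\log n$ cuts an operator into pieces whose ranks double. We shall see that the ranks may instead be raised to a power at each step. The two-stage grouping which makes this possible is related to the selection and regrouping arguments of Talagrand \cite{Ta1} and Junge \cite{J}.

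\begin{Lem}\label{L2.1}
Let $w:\ell_2^m\to X$, $\phi_1,\dots,\phi_m\in B_{X^*}$ and $t\ge0$. Write the matrix $(\phi_i(we_j))$ as $tI+R$. Then
$$t\sqrt m\le2W\ell(w)+\sqrt2\,\|R\|_{HS}.$$
\end{Lem}

\bproof
By (\ref{wc}) there is an orthogonal projection $P$ of rank at least $m/2$ with $\|wP\|\le W\ell(w)\sqrt{2/m}$. Each row of $(tI+R)P$ has Euclidean norm at most $\|wP\|$. Hence $t\sqrt{m/2}\le\|tP\|_{HS}\le\sqrt2W\ell(w)+\|R\|_{HS}$.
\eproof

\begin{Lem}\label{L2.2}
If $u=[u_1,\dots,u_m]$, then $(\sum_j\ell(u_j)^2)^{1/2}\le C(\ell(u)+\sqrt m\,\|u\|)$.
\end{Lem}

\bproof
We first make the numbers $\ell(u_j)$ equal. Let $2mt^2=\sum\ell(u_j)^2>0$ and replace $u_j$ by $\lfloor\ell(u_j)^2/t^2\rfloor$ copies of $tu_j/\ell(u_j)$. This gives at least $m$ operators, of which we keep $m$. Together they form an operator $uv$ with $\|v\|\le1$. So we may assume that $\ell(u_j)=t$ for all $j$.

Let $z_j$ be the image under $u_j$ of a standard Gaussian vector, these vectors being independent. Let $\phi_j$ be a norming functional of $z_j$, chosen as a measurable function of $z_j$. We apply Lemma \ref{L2.1} with $we_j=z_j$. By (D), $\bE R_{ii}^2\le\|u\|^2$. By independence,
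$$\bE\sum_{j\ne i}R_{ij}^2=\bE\sum_{j\ne i}\|u_j^*\phi_i\|^2\le\|u\|^2.$$
Thus $\bE\|R\|_{HS}\le\sqrt{2m}\,\|u\|$. Finally (A) gives $\bE\ell(w)\le C\bE\|\sum\eps_jz_j\|=C\ell(u)$.
\eproof

The next estimate is trivial with $d^{1/2}$ in place of $d^{1/4}$. The gain in the exponent is the key to the upper bounds.

\begin{Prop}\label{P2.3}
If $u$ has rank at most $d$, then $\pi_2(u)\le C(\ell(u)+d^{1/4}\|u\|)$.
\end{Prop}

\bproof
Let $m=\lceil\sqrt d\rceil$. By (C), after composing $u$ with a contraction, it is enough to estimate $(\sum_{i\le m^2}\|ue_i\|^2)^{1/2}$ for $u:\ell_2^{m^2}\to X$. As in the previous proof we may assume that $\|ue_i\|=t$ for all $i$. Let $\phi_i$ be a norming functional of $ue_i$.

Partition the indices at random into $m$ sets $G$ of size $m$, and let $u_G$ and $R_G$ be the corresponding operators and matrices in Lemma \ref{L2.1}. The diagonal of $R_G$ vanishes, and two given indices lie in the same set with probability at most $1/m$. Therefore
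$$\bE\sum_G\|R_G\|_{HS}^2\le\frac1m\sum_{i\le m^2}\|u^*\phi_i\|^2\le m\|u\|^2.$$
Fix a partition for which the sum is at most $m\|u\|^2$. Taking the $\ell_2$-sum over $G$ of the inequalities of Lemma \ref{L2.1}, we get
$$tm\le2W\Big(\sum_G\ell(u_G)^2\Big)^{1/2}+\sqrt{2m}\,\|u\|.$$
An application of Lemma \ref{L2.2} finishes the proof.
\eproof

Suppose that $X$ has a 1-unconditional basis. For a finitely supported $y\in X$, let $D_y:\ell_2({\rm supp}\,y)\to X$ be multiplication by $y$. By (B), $\ell(D_y)$ is equivalent to $\|y\|$.

\begin{Lem}\label{L2.4}
Let $X$ and $y$ be as above.

(1) For every $\nu>0$ there is a set $A$ with $|A|\le2\nu$ and $\|D_{y1_{A^c}}\|\le C\|y\|/\sqrt\nu$.

(2) If $\sum_{i=1}^nx_i^2\le y^2$, then
$$\Big(\sum\|x_i\|^2\Big)^{1/2}\le C\big(\ell(D_y)+\min\{n^{1/2},|{\rm supp}\,y|^{1/4}\}\,\|D_y\|\big).$$
\end{Lem}

\bproof
(1) Choose an orthogonal projection $Q$ of rank less than $\nu$ with $\|D_y(I-Q)\|\le\sigma:=C\|y\|/\sqrt\nu$, and let $A=\{k:Q_{kk}>1/2\}$. Then $|A|\le2\,{\rm tr}\,Q\le2\nu$. Let $\phi\in B_{X^*}$ be supported off $A$ and put $b=y\phi$. For every sequence of signs $\eps$ we have $\|(I-Q)(\eps b)\|_2\le\sigma$. Averaging the squares gives $\sum b_k^2(1-Q_{kk})\le\sigma^2$, so $\|b\|_2\le\sqrt2\sigma$. This proves (1) by duality.

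(2) The operator $u=[D_{x_1},\dots,D_{x_n}]$ equals $D_yv$ with $\|v\|\le1$, and $\|x_i\|\le C\ell(D_{x_i})$. Lemma \ref{L2.2} gives the bound with $n^{1/2}$. By Pietsch's theorem there is a positive operator $S$ of trace $\pi_2(u)^2$ with $\|uh\|^2\le\langle Sh,h\rangle$. Hence $\sum\ell(D_{x_i})^2\le\pi_2(u)^2$, and Proposition \ref{P2.3} gives the other bound.
\eproof

\begin{Thm}\label{T2.5}
Let $X$ be of weak cotype 2 and let $n\ge4$.

(1) $K_2(X,n)\le C\sqrt{\log\log n}$.

(2) If $X$ has a 1-unconditional basis and is $p$-convex, $1\le p<2$, then $K_2(X,n)\le C(\log\log n)^{1/p-1/2}$.
\end{Thm}

\bproof
Put $\nu_s=2^{(3/2)^s}$ and let $r$ be the least integer with $\nu_r>n$. Then $r\le C\log\log n$ and $\sum_{j\le s}\nu_j\le C\nu_s$.

(1) Let $u:\ell_2^n\to X$ with $\ell(u)=1$. Intersecting subspaces given by (\ref{wc}), we find $\ell_2^n=F_0\supset F_1\supset\dots\supset F_r=\{0\}$ with
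$${\rm codim}\,F_s\le C\nu_s,\qquad\|u|_{F_s}\|\le C\nu_s^{-1/2}.$$
Let $u_s$ be the restriction of $u$ to $F_s\ominus F_{s+1}$. Its rank is at most $C\nu_s^{3/2}$, so Proposition \ref{P2.3} yields
$$\pi_2(u_s)\le C(\ell(u_s)+\nu_s^{-1/8}).$$
Let $s_0$ be the least index with $\nu_{s_0}\ge r$. Lemma \ref{L2.2}, applied to $u|_{F_{s_0}}$, gives $\sum_{s\ge s_0}\ell(u_s)^2\le C$. Since $\ell(u_s)\le1$ and $s_0\le C\log\log(r+3)$, H\"older's inequality shows that for $1\le p<2$
\begin{equation}\label{holder}
\sum_{s<r}\ell(u_s)^p\le s_0+Cr^{1-p/2}\le Cr^{1-p/2}.
\end{equation}
Taking $p=1$ we obtain $(\sum\|ue_i\|^2)^{1/2}\le\pi_2(u)\le\sum_s\pi_2(u_s)\le C\sqrt r$.

(2) Let $x_1,\dots,x_n$ be finitely supported and let $y=(\sum x_i^2)^{1/2}$ have norm one. Lemma \ref{L2.4}(1) gives sets $\emptyset=A_0\subset\dots\subset A_r$ with $|A_s|\le C\nu_s$ and $\|D_{y1_{A_s^c}}\|\le C\nu_s^{-1/2}$. Put $B_s=A_{s+1}\setminus A_s$ for $s<r$, $B_r=A_r^c$ and $u_s=D_{y1_{B_s}}$. Then (\ref{holder}) holds by the same argument. By Lemma \ref{L2.4}(2), the number
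$$\gamma_s=\Big(\sum_i\|x_i1_{B_s}\|^2\Big)^{1/2}$$
is at most $C(\ell(u_s)+\nu_s^{-1/8})$ for $s<r$, and $\gamma_r\le C$. Now $p$-convexity and Minkowski's inequality give
$$\Big(\sum_i\|x_i\|^2\Big)^{1/2}\le C\Big(\sum_{s\le r}\gamma_s^p\Big)^{1/p}\le Cr^{1/p-1/2}.$$
We conclude by (B).
\eproof

\begin{Cor}\label{C2.6}
Let $n\ge4$. If $X$ is of weak type 2, then $K^2(X,n)\le C\sqrt{\log\log n}$. If $X$ is a weak Hilbert space, then $d(E,\ell_2^n)\le C\log\log n$ for all $n$-dimensional $E\subset X$.
\end{Cor}

\bproof
In a $K$-convex space, $K^2(X,n)$ is equivalent to $K_2(X^*,n)$. The second assertion follows from (C) and Kwapie\'n's theorem, which bounds $d(E,\ell_2^n)$ by a multiple of the product of the type 2 and cotype 2 constants of $E$.
\eproof

\section{Property Lower $(H)$}

In this section $X$ has property lower $(H)$. Fix $0<c_0\le1$ such that
\begin{equation}\label{lowH}
\Big\|\sum_{j=1}^mx_j\Big\|\ge c_0\sqrt m\,\min_j\|x_j\|\quad\mbox{for every 4-unconditional sequence.}
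\end{equation}
Fix also $u:\ell_2^N\to X$ with $\|u\|\le1$ and $\|ue_i\|\ge1/2$ for all $i$. In view of (E), we want to show that $\ell(u)\ge c\sqrt N$. We may assume that $N$ is large.

Let $J_1,J_2,\dots$ be uniform on $\{1,\dots,N\}$ and let $\Pi$ be a Poisson process of rate one. These objects and the signs $\eps_l$ are all independent. Define
$$b(t)=\sum_{l\le\Pi(t)}\eps_le_{J_l}\in\ell_2^N,\qquad\psi(t)=\bE\|ub(t)\|.$$
The $N$ coordinates of $b$ are independent processes with independent, stationary, symmetric increments. In particular $\psi$ is non-decreasing, and (A) gives
\begin{equation}\label{psiN}
\psi(N)\le C\ell(u).
\end{equation}

The first lemma is a quantitative form of the Brunel--Sucheston argument for the unconditionality of spreading models \cite{BS}.

\begin{Lem}\label{L3.1}
If $n=\lfloor\sqrt{\log N}\rfloor$ and $N$ is large, then $\psi(2n)\ge c_0\sqrt n/8$.
\end{Lem}

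\bproof
Put $x_l=ue_{J_l}$ for $l\le n$, $\delta=1/(8n)$ and $\Gamma=[-1,1]\cap\delta{\mathbb Z}$. For $a\in\Gamma^n$ let $\phi_a$ be a norming functional of $\sum a_lx_l$ which depends only on this vector. If $a_j=0$, then $x_j$ is independent of $\phi_a$, so $\bE\phi_a(x_j)^2\le1/N$. Thus with probability at least
$$1-64n^3(16n+1)^n/N\ge1/2$$
we have $|\phi_a(x_j)|\le\delta$ for all $a$ and $j$ with $a_j=0$.

Assume that this event occurs. Let $\|\alpha\|_\infty=1$ and $S\subset\{1,\dots,n\}$. Choose $a\in\Gamma^n$ which vanishes off $S$ and is within $\delta$ of $\alpha$ on $S$. Testing with $\phi_a$ gives
$$\Big\|\sum_l\alpha_lx_l\Big\|\ge\Big\|\sum_la_lx_l\Big\|-n\delta\ge\Big\|\sum_{l\in S}\alpha_lx_l\Big\|-\frac14.$$
A suitable singleton $S$ shows that the left side is at least $1/4$. Hence all coordinate projections have norm at most 2, and $(x_l)$ is 4-unconditional. By (\ref{lowH}), $\bE\|\sum_{l\le n}\eps_lx_l\|\ge c_0\sqrt n/4$. Since $\bP(\Pi(2n)\ge n)\ge1/2$, the lemma follows.
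\eproof

The second lemma gains an almost exponential amount of time at the cost of one constant factor. Treating the coefficients one level at a time, and using symmetry in distribution to discard the positions of the small ones, is an idea which we owe to Gowers' work on symmetric block bases \cite{G}.

\begin{Lem}\label{L3.2}
There is a constant $C_0$, depending only on $c_0$, with the following property. Let $M\ge2$ and $T\ge1$ be integers, let $t>0$, and suppose that
$$N\,\frac{(tM/N)^{T+1}}{T!}\le\frac14,\qquad\psi(t)\ge C_0T(\log M)^2.$$
Then $\psi(tM)\ge(c_0/4)\sqrt M\,\psi(t)$.
\end{Lem}

\bproof
Put $h=\psi(t)$, $b_j=b(jt)-b((j-1)t)$ and $\xi_j=ub_j$. For $a\in\bR^M$ let
$$F(a)=\Big\|\sum a_j\xi_j\Big\|,\qquad\|a\|_\psi=\bE F(a),\qquad\|a\|_{2,\infty}=\max_k\sqrt k\,a_k^*.$$
The norm $\|\cdot\|_\psi$ is 1-symmetric, and its value on a sum of $k$ unit vectors is $\psi(kt)$. Let $\alpha_l=(9/10)^l$ and let $L$ be the least integer with $\alpha_L\le1/(10M)$. Let $\mathcal N$ consist of all $a$ with $\|a\|_\infty=1$ whose nonzero coordinates have modulus in $\{\alpha_0,\dots,\alpha_L\}$.

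\medskip
{\em Claim}: There is an absolute $C_1$ such that, with positive probability,
\begin{equation}\label{claim}
\big|F(a)-\|a\|_\psi\big|\le C_1T(\log M)^2\|a\|_{2,\infty}\qquad\mbox{for all }a\in\mathcal N.
\end{equation}

For $a\in\mathcal N$ put $S_l=\{j:|a_j|=\alpha_l\}$ and $U_l=S_0\cup\dots\cup S_l$. Let $\Phi_l$ be the conditional expectation of $F(a)$ given $(b_j)_{j\in U_l}$. Thus $\Phi_L=F(a)$, and we set $\Phi_{-1}=\|a\|_\psi$. Only the indices $l$ with $S_l\ne\emptyset$ contribute to $\sum(\Phi_l-\Phi_{l-1})$.

Conditionally on $(b_j)_{j\in U_{l-1}}$ we have $\Phi_l=f(\beta)$ and $\Phi_{l-1}=\bE f(\beta)$, where $\beta=\sum_{j\in S_l}{\rm sign}(a_j)b_j$ and $f$ is convex and $\alpha_l$-Lipschitz. The coordinates of $\beta$ are independent. Let $\bar\beta$ be obtained by truncating them to $[-T,T]$. We have $|\beta_i|\le P_i$, where $P_i$ is the number of jumps of the $i$th coordinate of $b$ up to time $tM$. This is a Poisson variable with mean $\mu=tM/N$, so
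$$\sum_i\bE P_i1_{\{P_i>T\}}\le N\mu^{T+1}/T!\le1/4.$$
Consequently $|\bE f(\beta)-\bE f(\bar\beta)|\le\alpha_l/4$. Moreover, the event $\max_iP_i\le T$ has probability at least $3/4$, and on it $\beta=\bar\beta$ for all $a$ and $l$. By (D),
\begin{equation}\label{dev}
\bP\big(|f(\bar\beta)-\bE f(\bar\beta)|>\alpha_lT\tau\big)\le Ce^{-c\tau^2}.
\end{equation}

Since the $b_j$ are independent, symmetric and identically distributed, the random variable in (\ref{dev}) is determined by the restriction of $a$ to $U_l$ and the cardinalities $|S_{l+1}|,\dots,|S_L|$. For given $l$ and $k=|U_l|$ there are therefore at most
$$(2M(L+1))^k(M+1)^L\le\exp(Ck(\log M)^2)$$
such variables. Take $\tau=C'\sqrt k\log M$ with $C'$ large, and sum (\ref{dev}) over these variables and over $l$ and $k$. The sum is at most $1/4$. So with probability at least $1/2$ we have, for all $a$ and $l$,
$$|\Phi_l-\Phi_{l-1}|\le CT\alpha_l\sqrt{|U_l|}\,\log M\le CT\|a\|_{2,\infty}\log M.$$
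As $L\le C\log M$, the claim follows.

\medskip
Fix a realization satisfying (\ref{claim}) and put $c_1=c_0/4$. We prove by induction on $m\le M$ that $\psi(mt)\ge c_1h\sqrt m$. This is clear for $m=1$. If it holds for all integers below $m$, then $\psi(kt)\ge c_1h\sqrt{k/2}$ for all $k\le m$, and hence
$$\|a\|_\psi\ge c_1h\|a\|_{2,\infty}/\sqrt2\qquad(a\in\bR^m).$$
With $C_0=15C_1/c_1$, (\ref{claim}) now gives $|F(a)-\|a\|_\psi|\le0.1\|a\|_\psi$ on $\mathcal N\cap\bR^m$.

Let $a\in\bR^m$ with $\|a\|_\infty=1$. Rounding the moduli down gives $a'\in\mathcal N\cap\bR^m$ with $\|a'\|_\psi\le\|a\|_\psi$ and
$$\|a-a'\|_\psi\le0.1\|a\|_\psi+M\alpha_Lh\le0.2\|a\|_\psi.$$
Thus $\Lambda=\sup_{\bR^m\setminus\{0\}}F(a)/\|a\|_\psi$ satisfies $\Lambda\le1.1+0.2\Lambda$, and $F(a)\ge(0.72-0.2\Lambda)\|a\|_\psi$. It follows that
$$0.4\|a\|_\psi\le F(a)\le1.4\|a\|_\psi\qquad(a\in\bR^m).$$
So $(\xi_j)_{j\le m}$ is 4-unconditional and $\|\xi_j\|\ge0.4h$. By (\ref{lowH}), $1.4\psi(mt)\ge0.4c_0h\sqrt m$, which completes the induction.
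\eproof

\begin{Thm}\label{T3.3}
A Banach space is of weak cotype 2 if and only if it has property lower $(H)$.
\end{Thm}

\bproof
Only the sufficiency is new. Let $N$ be large and $t_0=2\lfloor\sqrt{\log N}\rfloor$. By Lemma \ref{L3.1}, $\psi(t_0)\ge c\sqrt{t_0}\ge c(\log N)^{1/4}$. So Lemma \ref{L3.2} applies with $t=t_0$, $M=\lceil(\log N)^7\rceil$ and $T=1$. For $t_1=t_0M$ it gives
$$\psi(t_1)\ge c\sqrt{t_1}\ge c(\log N)^{7/2}.$$
The lemma now applies once more, with $t=t_1$, $M=\lfloor N/t_1\rfloor$ and $T=\lceil\log N\rceil$, and gives $\psi(N)\ge c\sqrt N$. We conclude by (\ref{psiN}) and (E).
\eproof

\section{A Space with Property $(H)$ which is not Weak Hilbert}

For $s\ge1$ put $L_s=2^s$, $m_s=2^{10L_s}$ and $N_s=2^{2^{L_s}}$. There are $N_s$ unit vectors in $\ell_2^{m_s}$ whose mutual inner products have modulus at most $2^{-4L_s}$. Indeed, by Hoeffding's inequality, normalized random sign vectors fail to have this property with probability at most $N_s^2\exp(-2^{2L_s-1})<1$. The matrix $A_s$ with these columns satisfies
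\begin{equation}\label{coh}
\big|\|A_sb\|_2^2-\|b\|_2^2\big|\le4^{-2L_s}\|b\|_1^2\qquad(b\in\bR^{N_s}).
\end{equation}

\begin{Def}
Let $x=(a,f_1,f_2,\dots)$ with $a\in\ell_2$ and $f_s\in\ell_2^{m_s}$, and let $a^s$ consist of the first $N_s$ coordinates of $a$. For $L_s<j\le2L_s$ define the seminorms
$$q_{s,j}(x)^2=\inf_{b\in\bR^{N_s}}\big\{\|f_s-A_sb\|_2^2+\|a^s-b\|_2^2+4^{-j}\|b\|_1^2\big\},\qquad q_s^2=\frac1{L_s}\sum_jq_{s,j}^2.$$
We let $Z$ be the Banach space of all $x$ with $\|x\|^2=\|a\|_2^2+\sum_sq_s(x)^2<\infty$.
\end{Def}

Consider the Hilbertian seminorm $h_s(x)^2=\|f_s\|_2^2+\|a^s\|_2^2$. The choice $b=0$ shows that $q_{s,j}\le h_s$. By (\ref{coh}), $q_{s,j}(x)^2\ge\|f_s\|_2^2/2$ when $a^s=0$, and $q_{s,j}(x)^2\ge\|a^s\|_2^2/2$ when $f_s=0$. The triangle inequality therefore gives
\begin{equation}\label{qh}
\|f_s\|_2^2\le4\big(q_s(x)^2+\|a^s\|_2^2\big),\qquad\|a^s\|_2^2\le4\big(q_s(x)^2+\|f_s\|_2^2\big).
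\end{equation}

\begin{Lem}\label{L4.2}
Let $x_i=(a_i,f_{i,1},f_{i,2},\dots)\in Z$ for $i\le n$, where $n\le4^k$ and $k\ge1$ is an integer. Put
$$x=\sum\eps_ix_i,\qquad U_s=\bE q_s(x)^2,\qquad V_s=\sum_iq_s(x_i)^2,\qquad\alpha=\sum_i\|a_i\|_2^2.$$
Then $U_s\le5V_s+5\alpha k/L_s$ and $V_s\le5U_s+5\alpha k/L_s$.
\end{Lem}

\bproof
If $L_s+k<j\le2L_s$, then
$$\bE q_{s,j}(x)^2\le\sum_iq_{s,j-k}(x_i)^2,\qquad\sum_iq_{s,j}(x_i)^2\le\bE q_{s,j-k}(x)^2.$$
For the first inequality, take optimal vectors $b_i$ for the $x_i$ and use $b=\sum\eps_ib_i$, noting that $\|b\|_1^2\le n\sum\|b_i\|_1^2$. For the second, take an optimal $b=b(\eps)$ for $x$ and use $b_i=\bE\eps_ib$. Bessel's inequality handles the two Euclidean terms, and $\sum\|b_i\|_1^2\le n\bE\|b\|_1^2$.

There remain $\min(k,L_s)$ values of $j$. For them we use $q_{s,j}\le h_s$ and the estimate
$$\bE h_s(x)^2=\sum_ih_s(x_i)^2\le4\min(U_s,V_s)+5\alpha,$$
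which follows from (\ref{qh}). Averaging over $j$ proves the lemma.
\eproof

\begin{Thm}\label{T4.3}
The space $Z$ has property $(H)$, but it is not of weak type 2.
\end{Thm}

\bproof
Let $(x_i)_{i\le n}$ be normalized and $\lambda$-unconditional, $n\ge2$, and let $k$ be the least integer with $n\le4^k$. In the notation of Lemma \ref{L4.2},
$$\Sigma^2:=\bE\|x\|^2=\alpha+\sum_sU_s,\qquad n=\alpha+\sum_sV_s.$$
Let $S=\{s:10L_s\le k\}$. Then $\sum_{s\notin S}k/L_s\le20$ and $\sum_{s\in S}m_s\le2^{k+1}\le4\sqrt n$. Put $\Theta_s=\sum_i\|f_{i,s}\|_2^2$ and $\Theta=\sum_{s\in S}\Theta_s$. By (\ref{qh}) and $q_s\le h_s$, both $U_s+\Theta_s$ and $V_s+\Theta_s$ are equivalent to $\sum_ih_s(x_i)^2$. We use this for $s\in S$, and Lemma \ref{L4.2} for $s\notin S$, to obtain
\begin{equation}\label{two}
\Sigma^2\le C(n+\Theta),\qquad n\le C(\Sigma^2+\Theta).
\end{equation}
By (\ref{qh}), each coordinate of $f_s$ is a functional $\phi$ on $Z$ of norm at most 2. Unconditionality gives
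$$\sum_i\phi(x_i)^2\le2\sum_i|\phi(x_i)|\le4\max_\pm\Big\|\sum\pm x_i\Big\|\le4\lambda\Sigma.$$
Hence $\Theta\le16\lambda\sqrt n\,\Sigma$, and (\ref{two}) yields $\sqrt n/(C\lambda)\le\Sigma\le C\lambda\sqrt n$. As $\|\sum x_i\|$ is within a factor $\lambda$ of $\Sigma$, the space has property $(H)$.

Next let $z_i\in Z$ be given by $a=e_i$ and $f_s=A_sa^s$. The choice $b=a^s$ shows that $q_s(z_i)\le2^{-L_s}$, so $\|z_i\|\le\sqrt2$. The functionals $\phi_i(x)=\langle a,e_i\rangle$ are biorthogonal to the $z_i$.

Given $N$, let $r(N)$ be the number of $s$ with $N_s\ge N$ and $4^{2L_s}\le\sqrt N$. These conditions say that $\log\log N\le2^s\le\frac18\log N$, so $r(N)\to\infty$. Let $g\in\bR^N$. For each such $s$, writing $a^s=(a^s-b)+b$ and using the Cauchy--Schwarz inequality gives
$$\langle g,a\rangle^2\le\big(\|g\|_2^2+\sqrt N\|g\|_\infty^2\big)\,q_s(x)^2.$$
Summing over these $s$ and taking $g$ Gaussian, we get $\bE\|\sum_{i\le N}g_i\phi_i\|\le C\sqrt{N/r(N)}$. If $Z^*$ were of weak cotype 2, Lemma \ref{L2.1} with the functionals $z_i/\sqrt2$ and $R=0$ would bound the same expectation below by $c\sqrt N$. So $Z^*$ is not of weak cotype 2, and $Z$ is not of weak type 2.
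\eproof

\section{The Extremal Symmetric Spaces}

Fix $1\le p<2$. From now on $L_s=8^s$. For integers $k,s\ge1$ put
$$w_0(k)=\sqrt{\log2k},\qquad\omega_s(k)=\Big(1-\Big|\frac{\log k}{L_s}-2\Big|\Big)_+,\qquad w_s=\sqrt{L_s}\,\omega_s.$$
The function $\omega_s$ is supported in $(2^{L_s},2^{3L_s})$, and
\begin{equation}\label{lip}
|\omega_s(k)-\omega_s(j)|\le|\log(k/j)|/L_s.
\end{equation}
For scalar sequences define
$$[a]_s=\Big(\sum_kw_s(k)a_k^2\Big)^{1/2},\qquad\|a\|_Y=\Big(\sum_{s\ge0}[a]_s^p\Big)^{1/p},\qquad\rho(x)=\|x^*\|_Y.$$
The lattice norm $\|\cdot\|_Y$ is $p$-convex and 2-concave with constants one. The functional $\rho$ is symmetric but need not be a norm. We correct this by the usual Hardy averaging; a related result of Kalton is used in \cite{CN}.

\begin{Def}
For finitely supported $x$ put $\tilde x_k=(\frac1k\sum_{j\le k}(x_j^*)^p)^{1/p}$ and $\|x\|=\|\tilde x\|_Y$. We let $X_p$ be the completion for this norm.
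\end{Def}

\begin{Lem}\label{L5.2}
The norm of $X_p$ is 1-symmetric and $p$-convex, and $\rho(x)\le\|x\|\le C\rho(x)$.
\end{Lem}

\bproof
For each $k$, the map $x\mapsto\tilde x_k=k^{-1/p}\max_{|A|=k}\|x1_A\|_p$ is a symmetric $p$-convex norm. Since $Y$ is $p$-convex and $x^*\le\tilde x$, only the last inequality needs proof.

Let $(\sigma_ma)_k=a_j$, where $j=\lceil k/m\rceil$. As $j\le k\le mj$, we have $w_0(k)\le\sqrt{\log2m}\,w_0(j)$. By (\ref{lip}),
$$[\sigma_ma]_s^2\le m\big([a]_s^2+L_s^{-1/2}(\log m)[a]_0^2\big)\qquad(s\ge1).$$
Thus $\|\sigma_ma\|_Y\le C\sqrt{m\log2m}\,\|a\|_Y$. Now
$$\tilde x_k^p=\int_0^1(x^*_{\lceil tk\rceil})^p\,dt\le\sum_{i\ge1}2^{-i}(\sigma_{2^i}x^*)_k^p.$$
Since $p<2$, the $p$-convexity of $Y$ gives
$$\|x\|^p\le C\sum_i2^{-i}\big(2^i(i+1)\big)^{p/2}\rho(x)^p\le C\rho(x)^p.$$
\eproof

The next lemma says that, once the first $n$ coordinates have been deleted, rearrangement increases the $Y$-norm only by a constant factor and a small error.

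\begin{Lem}\label{L5.3}
Let $y\ge0$ be finitely supported and non-increasing, and let $n\ge2$. If $|x|\le y$ and $x$ vanishes on $[1,n]$, then
$$\|x\|\le C\big(\|x\|_Y+n^{-2}\|y\|\big).$$
\end{Lem}

\bproof
Put $z=1_{(n,\infty)}(x^2+2n^{-4}y^2)^{1/2}$. It is enough to show that $\rho(x)\le C\|z\|_Y$. As $w_0$ increases, $[x^*]_0\le[x]_0\le[z]_0$.

Let $s\ge1$ and $0<t<1$. The set $\{k:\omega_s(k)>t\}$ is an interval of integers $(m,M]$. The sum of $(x_j^*)^2$ over this interval is at most the sum of the $M-m$ largest numbers $x_k^2$ with $k>m$. Therefore
$$\sum_{m<j\le M}(x_j^*)^2\le\sum_{m<k\le n^4M}x_k^2+My_{n^4M}^2\le\sum_{m<k\le n^4M}z_k^2.$$
In the last step we used the integers in $(n^4M/2,n^4M]$, all of which exceed both $n$ and $M$. By (\ref{lip}), every $k\in(m,n^4M]$ satisfies $\omega_s(k)>t-4(\log n)/L_s$. Integration in $t$ gives
$$[x^*]_s^2\le[z]_s^2+\sqrt{L_s}\,\min\{1,4(\log n)/L_s\}\,\|z\|_2^2.$$
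Since $z$ vanishes on $[1,n]$, we have $\|z\|_2^2\le[z]_0^2/\sqrt{\log n}$. Hence
$$[x^*]_s^2\le[z]_s^2+4\min\Big\{\frac{L_s}{\log n},\frac{\log n}{L_s}\Big\}^{1/2}[z]_0^2.$$
Raise this to the power $p/2$ and sum over $s$. The coefficients of $[z]_0^p$ form two geometric series, whose sums are bounded independently of $n$.
\eproof

To use this lemma we need a description of weak cotype 2 in symmetric spaces.

\begin{Prop}\label{P5.4}
A space $X$ with a 1-symmetric basis is of weak cotype 2 if and only if there is a $C$ such that
\begin{equation}\label{tail}
\Big(\sum_{i=1}^n\|x_i1_{(n,\infty)}\|^2\Big)^{1/2}\le C\|y\|
\end{equation}
whenever $y\ge0$ is finitely supported and non-increasing and $\sum_{i=1}^nx_i^2\le y^2$.
\end{Prop}

\bproof
Let $X$ be of weak cotype 2 and take the set $A$ of Lemma \ref{L2.4}(1) with $\nu=n/2$. The $j$th element of $A^c$ is at most $n+j$. By symmetry and the monotonicity of $y$,
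$$\|D_{y1_{(n,\infty)}}\|\le\|D_{y1_{A^c}}\|\le C\|y\|/\sqrt n.$$
Now (\ref{tail}) follows from Lemma \ref{L2.4}(2).

Conversely, it suffices to prove (\ref{wc}) for operators $u$ whose values are finitely supported. After a permutation, $y=(\sum(ue_i)^2)^{1/2}$ is non-increasing. Let $v=1_{(n,\infty)}u$, so that $a_{2n}(u)\le a_n(v)$. If $a_n(v)>0$, choose successively orthonormal vectors $f_1,\dots,f_n$ with $\|vf_i\|\ge a_n(v)$. Since $\sum(uf_i)^2\le y^2$, (\ref{tail}) and (B) give $\sqrt n\,a_{2n}(u)\le C\|y\|\le C\ell(u)$.
\eproof

We can now prove the main result.

\begin{Thm}\label{main}
For $1\le p<2$, the space $X_p$ has a 1-symmetric basis, is $p$-convex, is of weak cotype 2 and has the Orlicz property. For all $n\ge4$,
$$c(\log\log n)^{1/p-1/2}\le K_2(X_p,n)\le C(\log\log n)^{1/p-1/2}.$$
In particular, the cotype 2 constants of $X_1$ have the largest order of growth possible in any Banach space of weak cotype 2.
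\end{Thm}

\bproof
Let $y\ge0$ be finitely supported and non-increasing, let $\sum x_i^2\le y^2$, and let $n_i\ge2$ be integers. Lemma \ref{L5.3} and the 2-concavity of $Y$ give
\begin{equation}\label{var}
\sum_i\|x_i1_{(n_i,\infty)}\|^2\le C\Big(1+\sum_in_i^{-4}\Big)\|y\|^2.
\end{equation}
With $n$ vectors and $n_i=n$ this is (\ref{tail}), the case $n=1$ being trivial. So $X_p$ is of weak cotype 2, and the upper estimate follows from Theorem \ref{T2.5}.

For the Orlicz property, let the $x_i$ be finitely supported with $\max_\pm\|\sum\pm x_i\|\le1$. Then $\sum_i|x_i(k)|\le1$ for every $k$. By (B), $y=(\sum x_i^2)^{1/2}$ has norm at most $C$, and we may assume that it is non-increasing. Let $\beta_i\ge0$ and $\sum\beta_i^2\le1$. After reordering the indices, $\beta_i\le i^{-1/2}$. Put $n_i=\lceil2i^{1/3}\rceil$. By (\ref{var}), $\sum\beta_i\|x_i1_{(n_i,\infty)}\|\le C$. If $k\le n_i$, then $\beta_i\le(3/k)^{3/2}$, so
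$$\sum_i\beta_i\|x_i1_{[1,n_i]}\|\le C\sum_kk^{-3/2}\sum_i|x_i(k)|\le C.$$
Thus $\sum\beta_i\|x_i\|\le C$, as required.

It remains to prove the lower estimate. Fix $r\ge1$ and let $B_1,\dots,B_r$ be consecutive intervals, beginning at 1, with $|B_s|=2^{4L_s}$. Divide $B_s$ into $2^{2L_s}$ sets $B_{s,i}$ of size $2^{2L_s}$, where $i$ is read modulo $2^{2L_s}$. Put $n=2^{2L_r}$ and
$$y=\sum_{s=1}^rL_s^{-1/4}2^{-2L_s}1_{B_s},\qquad x_i=\sum_{s=1}^rL_s^{-1/4}2^{-L_s}1_{B_{s,i}}\quad(1\le i\le n).$$
Then $y$ is non-increasing and $\sum x_i^2=ny^2$.

Since $B_s\subset[1,2^{4L_s+1}]$, we have $w_0\le3\sqrt{L_s}$ on $B_s$, and so $[y]_0^2\le3r$. The intervals $B_1,\dots,B_{s-1}$ lie in $[1,2^{L_s}]$. Hence $y\le L_s^{-1/4}2^{-2L_s}$ on the support of $\omega_s$, which gives $[y]_s^2\le2^{-L_s}$ for all $s\ge1$. Consequently $\|y\|\le C\sqrt r$.

On the other hand, let $s\le r$ and $2^{2L_s-1}<k\le2^{2L_s}$. Then $x_i^*(k)\ge L_s^{-1/4}2^{-L_s}$ and $\omega_s(k)\ge1/2$. Thus $[x_i^*]_s^2\ge1/4$ for each $s\le r$, and $\|x_i\|\ge r^{1/p}/2$. As $X_p$ has finite cotype, (B) gives
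$$\frac12\sqrt n\,r^{1/p}\le K_2(X_p,n)\,\bE\Big\|\sum g_ix_i\Big\|\le CK_2(X_p,n)\sqrt{nr}.$$
Here $\log\log n=3r+1$. Since $K_2(X_p,n)$ is non-decreasing in $n$, the estimate follows for all $n\ge4$.
\eproof

\begin{Cor}
For $1<p<2$, the dual $X_p^*$ has a symmetric basis and is of weak type 2, and $K^2(X_p^*,n)$ is of the order $(\log\log n)^{1/p-1/2}$. Thus the exponent $1/2$ in the first part of Corollary \ref{C2.6} cannot be lowered, even for symmetric spaces.
\end{Cor}

\bproof
Being $p$-convex with $p>1$ and of finite cotype, $X_p$ is reflexive and of nontrivial type \cite[1.f]{LT}, hence $K$-convex. The assertion follows from Theorem \ref{main} by duality.
\eproof

\noindent{\bf Remark: } We do not know whether the bound $\log\log n$ for weak Hilbert spaces in Corollary \ref{C2.6} is optimal. For weak Hilbert lattices, much smaller bounds are proved in \cite{NT}.

\end{document}
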